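\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\genus}{genus}

\begin{document}

\title[The Ekedahl--Serre problem for group actions]{On the problem of Ekedahl and Serre for Jacobians decomposed by a group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

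\begin{abstract}
Ekedahl and Serre asked whether a complex curve whose Jacobian is isogenous to a product of elliptic curves has bounded genus. We prove that it does if the decomposition is induced by a group of automorphisms of the curve.

More generally, we bound the genus when the group algebra splits the Jacobian into factors of dimension at most $d$. For all sufficiently large $d$ the maximal genus is exactly $d\cdot 6^{2d+2}+1$, and it is attained only by the mod $6$ homology coverings of hyperelliptic curves of genus $d+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth connected complex projective curve of genus $g\geq 2$. Its Jacobian $JC$ is called completely decomposable if it is isogenous to a product of elliptic curves. In 1993 Ekedahl and Serre \cite{ES93}, using modular curves and coverings of curves of small genus, found such curves in a long list of genera ending with $g=1297$. They asked whether all genera occur, or whether on the contrary the genus is bounded.

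Boundedness is known in some arithmetic situations. Serre \cite{Se97} proved it, also for factors of any bounded dimension, for decompositions over a fixed finite field and for decompositions of $J_0(N)$ over $\QQ$ (see also Yamauchi \cite{Ya07}). These arguments depend on fixing the ground field.

Over $\CC$ the standard way of decomposing a Jacobian is through a group $G\subset\Aut(C)$. The method goes back in this generality to Kani and Rosen \cite{KR89}, and was developed by Lange and Recillas \cite{LR04}, Carocca and Rodr\'iguez \cite{CR06} and Rojas \cite{Ro07}. It was applied to the problem of Ekedahl and Serre by Paulhus \cite{Pa08}, and by Paulhus and Rojas \cite{PR17}, who obtained many new genera from it and from its variant for intermediate coverings.

An idempotent $\epsilon\in\QQ[G]$ determines an abelian subvariety $\epsilon JC$, the image of any nonzero multiple of $\epsilon$ lying in $\ZZ[G]$. If $1=\sum_i\epsilon_i$ is a sum of orthogonal idempotents, then $JC$ is isogenous to $\prod_i\epsilon_iJC$. When the $\epsilon_i$ are primitive, this is the {\bf group algebra decomposition}.

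\begin{defin}
Let $d\geq1$ be an integer. The pair $(C,G)$ is {\bf $d$-split} if $1\in\QQ[G]$ is a sum of orthogonal idempotents $\epsilon_i$ with $\dim\epsilon_iJC\leq d$. Equivalently, all the factors of the group algebra decomposition have dimension at most $d$.
\end{defin}

The question which we answer is whether this method can reach arbitrarily large genus. We know of no earlier upper bound valid for all groups, even for $d=1$.

Given a curve $Z$, its {\bf mod $6$ homology covering} is the unramified Galois covering defined by the surjection $\pi_1(Z)\to H_1(Z,\ZZ/6)$. Our main result, which combines Theorem \ref{exact} with the example of Section \ref{example}, is the following.

\begin{theorem}\label{main}
Let $g(d)$ be the supremum of the genera of the $d$-split pairs $(C,G)$.
\begin{enumerate}
\item[(I)] $g(d)$ is finite for every $d$. In particular, Jacobians which are completely decomposed by a group of automorphisms occur only in finitely many genera.
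\item[(II)] There is an absolute constant $d_0$ such that, for all $d\geq d_0$:
\begin{enumerate}
\item[(II-a)] $g(d)=d\cdot 6^{2d+2}+1$;
\item[(II-b)] if $(C,G)$ is $d$-split of genus $g(d)$, then $C$ is the mod $6$ homology covering of a hyperelliptic curve of genus $d+1$.
\end{enumerate}
\item[(III)] The inequality $g(d)\geq d\cdot 6^{2d+2}+1$ holds for all $d\geq 1$.
\end{enumerate}
\end{theorem}

Thus every group algebra decomposition in genus $g$ has a factor of dimension at least $\log_{36}g-O(\log\log g)$ as $g\to\infty$, and the leading term cannot be improved. For $d=1$ the number in (III) is the genus $1297$ of Ekedahl and Serre. The example behind (III) follows their idea of using coverings of a curve of small genus; our contribution is the upper bound.

The example also explains the number $6$. The mod $m$ homology covering of a hyperelliptic curve of genus $q+1$ has genus $q\,m^{2q+2}+1$. A character of order $m\geq 3$ of the Galois group gives, together with its conjugates, a factor of dimension $q\,\varphi(m)$, where $\varphi$ is Euler's function, and the hyperelliptic involution cuts this factor in half. So one should maximize $(\log m)/\varphi(m)$, and the maximum is at $m=6$.

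The proof shows that no other group does better. In Section \ref{s:abelian} we prove that all the character degrees of $G$ are bounded by a power of $d$, so that $G$ has an abelian normal subgroup $A$ whose index is bounded by a power of $d$. In Section \ref{s:count} we count the characters of $A$ according to their stabilizers, which gives (I) with the correct exponential rate. In Section \ref{s:exact} we show that, close to the maximum, a generalized dihedral subgroup of $G$ must appear.

The proof of (II) uses the classification of finite simple groups, only through a theorem of Guralnick and Robinson \cite{GR06}. In Section \ref{s:inter} we give a second proof of (I), which avoids it and applies also to many intermediate coverings $C/H$.

We stress two limits of the result. It says nothing on decompositions which are not induced by a group, so the question of Ekedahl and Serre for arbitrary curves is not settled here. Moreover we do not determine $g(d)$ for small $d$; in particular we do not know whether $g(1)=1297$.

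\section{Preliminaries}

\subsection{The action on the first cohomology group}
Let $H\subset G$ be a subgroup. Let $\gamma$ be the genus of $C/H$, and let $H_1,\dots,H_r$ be the stabilizers of points of $C$ lying over the $r$ branch points of $C\to C/H$. We set
\[
\delta_H:=\frac{2g-2}{|H|}=2\gamma-2+\sum_{j=1}^r\Big(1-\frac1{|H_j|}\Big).
\]
For the character $\phi$ of a representation $V$ of $H$ we define
\[
h_H(\phi):=\dim \mathrm{Hom}_H(V,H^1(C,\CC)),\qquad h^0_H(\phi):=h_H(\phi)-2\dim V^H .
\]
Both functions are additive, and by Frobenius reciprocity both are preserved by induction to a larger subgroup. They are invariant under Galois conjugation, since $H^1(C,\CC)$ is defined over $\QQ$. The Lefschetz fixed point formula gives the classical identity
\begin{equation}\label{CW}
h^0_H(\phi)=(2\gamma-2)\phi(1)+\sum_{j=1}^r\big(\phi(1)-\dim V^{H_j}\big),
\end{equation}
which holds for a Galois covering of curves of any genus. For the regular representation we get
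\begin{equation}\label{total}
\sum_{\phi\in\Irr(H)}\phi(1)\,h^0_H(\phi)=2g-2=\delta_H|H|.
\end{equation}

\begin{lemma}\label{42}
We have $\delta_H\geq 1/42$ and $h^0_H(\phi)\leq 42\,\delta_H\,\phi(1)$. If $\gamma\geq 1$, then $h^0_H(\phi)\leq 2\,\delta_H\,\phi(1)$.
\end{lemma}

\begin{proof}
The first inequality is Hurwitz's bound. By \eqref{CW}, $h^0_H(\phi)\leq\kappa\,\phi(1)$ with $\kappa:=2\gamma-2+r$. If $\gamma\geq1$, then $\kappa\leq2\delta_H$. Let $\gamma=0$, so that $r\geq3$. For $r=3$ we have $\kappa=1$. For $r=4$ we have $\kappa=2$ and $\delta_H\geq1/6$. For $r\geq5$ we have $\delta_H\geq r/2-2\geq\kappa/6$.
\end{proof}

\subsection{The dimension of the factors}
For $\chi\in\Irr(G)$ let $k(\chi):=[\QQ(\chi):\QQ]$, and let $s(\chi)$ be the Schur index over $\QQ$. A primitive idempotent of the corresponding simple factor of $\QQ[G]$ has rank $s(\chi)$ in each of the $k(\chi)$ Galois conjugates of $\chi$, and vanishes in the other irreducible representations. Hence, as in \cite{LR04, Ro07}, it cuts out a factor $B_\chi$ with
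\begin{equation}\label{dimB}
\dim B_\chi=\tfrac12\,s(\chi)\,k(\chi)\,h_G(\chi).
\end{equation}
In Sections \ref{s:abelian}--\ref{s:exact} we use the assumption that $(C,G)$ is $d$-split only through its consequence
\begin{equation}\label{split}
k(\chi)\,h_G(\chi)\leq 2d\qquad\text{for all }\chi\in\Irr(G).
\end{equation}

Let $A$ be an abelian normal subgroup of $G$. Then $G$ acts on the character group $\widehat A$ by $\psi^x(a):=\psi(xax^{-1})$. We denote by $G_\psi$ the stabilizer of $\psi$, and by $I_\psi\supset G_\psi$ the stabilizer of the cyclic group $\langle\psi\rangle$.

\begin{lemma}\label{clifford}
If $(C,G)$ is $d$-split and $\psi\in\widehat A$ has order $o$, then
\[
h_A(\psi)\leq \frac{2d}{\varphi(o)}\,[I_\psi:A].
\]
\end{lemma}

\begin{proof}
Write $\Ind_A^G\psi=\sum_\chi e_\chi\chi$. Then $h_A(\psi)=\sum e_\chi h_G(\chi)$ and $\sum e_\chi\leq\sum e_\chi^2=[G_\psi:A]$.

Assume $e_\chi>0$. The Galois group of $\overline\QQ/\QQ$ is transitive on the $\varphi(o)$ generators of $\langle\psi\rangle$. An element fixing $\chi$ sends $\psi$ to a constituent of $\chi|_A$, that is, to a $G$-conjugate of $\psi$. Exactly $[I_\psi:G_\psi]$ of these conjugates generate $\langle\psi\rangle$. Therefore $k(\chi)\geq\varphi(o)/[I_\psi:G_\psi]$, and we conclude by \eqref{split}.
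\end{proof}

\subsection{Elements of maximal order in an abelian group}

\begin{lemma}\label{maxorder}
Let $\Psi$ be a finite abelian group of exponent $m$, and let $\Psi^*$ be the set of its elements of order $m$. Then $|\Psi^*|\geq|\Psi|\,\varphi(m)/m$, and for every subgroup $U\subset\Psi$
\[
\frac{|U\cap\Psi^*|}{|\Psi^*|}\leq\frac1{[\Psi:U]}.
\]
\end{lemma}

\begin{proof}
Both assertions reduce to the case of a nontrivial $p$-group. Then $\Psi^*$ is the complement of the proper subgroup $W$ of the elements killed by $m/p$. Hence $|\Psi^*|/|\Psi|=1-[\Psi:W]^{-1}\geq 1-1/p$, while $|U\cap\Psi^*|/|U|=1-[U:U\cap W]^{-1}\leq|\Psi^*|/|\Psi|$.
\end{proof}

\subsection{Further notation}
We write $b(G)$ for the largest degree of an irreducible character of $G$, and $\reg_G$ for the regular character. We set $\ell:=(\log 2d)^4$. All the constants implied by the symbol $O(\cdot)$ are absolute.

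\section{The group has a large abelian normal subgroup}\label{s:abelian}

In this section and in the next one $(C,G)$ is $d$-split and $g\geq170$.

Inequality \eqref{split} does not bound $\chi(1)$ directly, since $h_G(\chi)$ can be small for a character of large degree. It does bound the degree of a fixed proportion of the characters, and we reach the others by tensor products. Step 2 below is the analogue for characters of the familiar fact that a dense generating set of a finite group has bounded diameter.

\subsection{The character degrees}

\begin{proposition}\label{degrees}
We have $\delta_G\leq4d$ and $b(G)\leq(168d)^{252}$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\mu(\chi):=\chi(1)^2/|G|$ be the Plancherel measure on $\Irr(G)$. By \eqref{total} the function $h^0_G(\chi)/\chi(1)$ has mean value $\delta_G$, and by Lemma \ref{42} it is at most $42\delta_G$. Hence the set
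\[
\sS:=\{\sigma\in\Irr(G)\mid h^0_G(\sigma)\geq\tfrac12\delta_G\,\sigma(1)\}
\]
satisfies $\mu(\sS)\geq1/84$. It is stable under complex conjugation. For $\sigma\in\sS$, \eqref{split} gives $\delta_G\,\sigma(1)\leq4d$. Thus $\delta_G\leq4d$ and $\sigma(1)\leq168d$.

{\bf Step 2.} Let $N:=\bigcap_{\sigma\in\sS}\ker\sigma$ and $\overline G:=G/N$. Say that $\tau'\in\Irr(\overline G)$ is a neighbour of $\tau\in\Irr(\overline G)$ if it is a constituent of $\tau\sigma$ for some $\sigma\in\sS$. This relation is symmetric. The resulting graph is connected, because $\sum_{\sigma\in\sS}\sigma$ is faithful on $\overline G$, so that its powers contain all the irreducible characters (Burnside--Brauer).

The character $\tau\cdot\sum_{\sigma\in\sS}\sigma(1)\sigma$ is contained in $\tau\cdot\reg_G=\tau(1)\reg_G$, and all its constituents are neighbours of $\tau$. Comparing degrees, we see that the set of neighbours of $\tau$ has measure at least $\mu(\sS)\geq1/84$.

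A shortest path of length $252$ would contain $85$ vertices at mutual distance at least $3$. Their sets of neighbours would be disjoint, which is impossible. Hence each $\tau$ is at distance at most $251$ from the trivial character, and $b(\overline G)\leq(168d)^{251}$.

{\bf Step 3.} The genus $\bar g$ of $C/N$ satisfies
\[
2\bar g\geq\sum_{\sigma\in\sS}\sigma(1)h_G(\sigma)\geq\frac{\delta_G|G|}{168}=\frac{2g-2}{168}>2 .
\]
So $\bar g\geq2$, and $|\overline G|\leq42(2\bar g-2)$ by Hurwitz's bound. Take any $\chi\in\Irr(G)$. The character $\chi\cdot\reg_{\overline G}=\Ind_N^G(\chi|_N)$ has degree $|\overline G|\chi(1)$, and by \eqref{CW}
\[
h^0_G(\chi\cdot\reg_{\overline G})=h^0_N(\chi|_N)\geq(2\bar g-2)\chi(1)\geq\tfrac1{42}|\overline G|\chi(1).
\]
Hence it has an irreducible constituent $\chi'$ with $\chi'(1)\leq42\,h^0_G(\chi')\leq84d$. Now $\chi'$ occurs in $\chi\tau$ for some $\tau\in\Irr(\overline G)$. Then $\chi$ occurs in $\chi'\bar\tau$, and $\chi(1)\leq84d\cdot b(\overline G)$.
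\end{proof}

\subsection{The abelian subgroup}
We need three facts on a finite group $G$, with Fitting subgroup $F(G)$.
\begin{enumerate}
\item $|\Irr(G)|/|G|\leq[G:F(G)]^{-1/2}$ (Guralnick and Robinson \cite{GR06}).
\item If $G$ is nilpotent, it has an abelian subgroup of index at most $b(G)^4$ (Isaacs and Passman, see \cite[Theorem 12.26]{Is76}).
\item If $G$ has an abelian subgroup of index $i$, it has a characteristic abelian subgroup of index at most $i^2$ (Chermak and Delgado, see \cite[Theorem 1.41]{Is08}).
\end{enumerate}
The combination of the first two is taken from \cite{CHMN15}.

\begin{corollary}\label{abelian}
$G$ has an abelian normal subgroup $A$ whose index $n$ and whose exponent $m$ satisfy $\log n=O(\log2d)$ and $\log m=O(\log2d)$.
\end{corollary}

\begin{proof}
Since $|G|\leq|\Irr(G)|\,b(G)^2$, fact (1) gives $[G:F(G)]\leq b(G)^4$. As $b(F(G))\leq b(G)$, facts (2) and (3) yield an abelian normal subgroup $A$ of index $n\leq b(G)^{16}$. The estimate for $n$ follows from Proposition \ref{degrees}.

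By \eqref{total} and Lemma \ref{42}, at least $|A|/42$ characters $\psi\in\widehat A$ have $h^0_A(\psi)>0$. By Lemma \ref{clifford} the order $o$ of such a character satisfies $\sqrt{o/2}\leq\varphi(o)\leq2dn$, so that $o\leq o_0:=8d^2n^2$. On the other hand $\widehat A$ surjects onto $\ZZ/m$, where at most $o_0^2$ elements have order $\leq o_0$. Hence $m\leq42\,o_0^2$.
\end{proof}

\section{Counting the characters of the abelian subgroup}\label{s:count}

Fix $A,n,m$ as in Corollary \ref{abelian}. By Proposition \ref{degrees},
\begin{equation}\label{gA}
g-1=\tfrac12\delta_G\,n\,|A|\leq 2dn\,|A|,
\end{equation}
so we have to estimate $|A|$. If $m=1$, then $\log g=O(\ell)$. We assume $m\geq2$ until Theorem \ref{rate}, and we set
\[
\lambda:=\lceil\log_2n\rceil,\qquad\Lambda:=180\,d\,n\,(nm)^{\lambda^2}.
\]
Observe that $\log\Lambda^{\lambda}=O(\ell)$.

\subsection{Choice of a stabilizer}
Consider the pairs $(I,\alpha)$, where $A\subset I\subset G$ is a subgroup and $\alpha\colon I/A\to(\ZZ/m)^\times$ is a homomorphism. The graph of $\alpha$ is a subgroup of $G/A\times(\ZZ/m)^\times$ of order at most $n$, hence it is generated by $\lambda$ elements. So there are at most $(nm)^\lambda$ pairs. Define
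\[
\Psi(I,\alpha):=\{\psi\in\widehat A\mid\psi^x=\psi^{\alpha(x)}\ \text{ for all }x\in I\},
\]
and let $\Psi^*(I,\alpha)$ be the set of the elements of order $m$ of this group. Each $\psi\in\widehat A$ of order $m$ lies in $\Psi^*(I_\psi,\alpha_\psi)$ for a unique $\alpha_\psi$.

We choose once and for all a pair $(I,\alpha)$ for which
\[
|\Psi^*(I,\alpha)|\cdot\Lambda^{\log_2[I:A]}
\]
is maximal, and we write $\Psi:=\Psi(I,\alpha)$, $\Psi^*:=\Psi^*(I,\alpha)$. Comparison with the pair $(A,1)$ and Lemma \ref{maxorder} show that $\Psi^*\neq\emptyset$ and
\begin{equation}\label{APsi}
|A|\leq m\,\Lambda^\lambda\,|\Psi|.
\end{equation}
Comparison with any pair $(I',\alpha')$ such that $I'\supsetneq I$ gives
\begin{equation}\label{rare}
|\Psi^*(I',\alpha')|\leq|\Psi^*|/\Lambda .
\end{equation}
In particular, the proportion of the $\psi\in\Psi^*$ with $I_\psi\neq I$ is at most $(nm)^\lambda/\Lambda\leq1/(180d)$.

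\subsection{The number of branch points}
Let $K:=\bigcap_{\psi\in\Psi}\ker\psi$, a normal subgroup of $I$, and set $\widetilde I:=I/K$, $\widetilde A:=A/K$. The character group of $\widetilde A$ is $\Psi$, and $x\in I$ acts on $\widetilde A$ by raising to the power $\alpha(x)$. In particular every subgroup of $\widetilde A$ is normal in $\widetilde I$.

Let $Y:=C/I$ have genus $\gamma$. Let $c_1,\dots,c_r\in\widetilde I$ be the local monodromies at the branch points of $C/K\to Y$, of respective orders $o_j\geq2$. We put
\[
t:=2\gamma+r,\qquad\tilde\delta:=2\gamma-2+\sum_{j=1}^r\Big(1-\frac1{o_j}\Big).
\]
The group $\widetilde I$ is generated by $t$ elements: the $c_j$ and $2\gamma$ further ones.

\begin{lemma}\label{branch}
We have $\tilde\delta\leq 2d/\varphi(m)+1/20$ and $t\leq 4d/\varphi(m)+5$.
\end{lemma}

\begin{proof}
Let $e_j$ be the order of $c_j$ modulo $\widetilde A$. The subgroup $U_j:=\{\psi\in\Psi\mid\psi(c_j^{e_j})=1\}$ has index $o_j/e_j$ in $\Psi$.

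Over the $j$-th branch point there are $[I:A]/e_j$ points of $C/A$, and over each of them the inertia group of $C/K\to C/A$ is $\langle c_j^{e_j}\rangle$. Apply \eqref{CW} to this covering, and the Riemann--Hurwitz formula to $C/A\to Y$. For $\psi\in\Psi^*$ we obtain
\[
\eta(\psi):=\frac{h_A(\psi)}{[I:A]}=2\gamma-2+r-\sum_{j\,:\,\psi\in U_j}\frac1{e_j}.
\]
By Lemma \ref{maxorder} the mean value of $\eta$ on $\Psi^*$ is at least $\tilde\delta$. On the other hand $\eta(\psi)\leq t$ always, and $\eta(\psi)\leq2d/\varphi(m)$ if $I_\psi=I$, by Lemma \ref{clifford}. Therefore
\[
\frac t2-2\leq\tilde\delta\leq\frac{2d}{\varphi(m)}+\frac t{180d}.
\]
This implies first that $t\leq9d$, and then the two assertions.
\end{proof}

\subsection{The order of $\Psi$}
Let $M$ be the group of $m$-th roots of unity, on which $\widetilde I$ acts through $\alpha$. Since $\Psi=\mathrm{Hom}(\widetilde A,M)^{\widetilde I}$, the Hochschild--Serre spectral sequence gives an exact sequence
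\begin{equation}\label{HS}
H^1(\widetilde I,M)\longrightarrow\Psi\longrightarrow H^2(I/A,M).
\end{equation}
We denote by $\Psi_0\subset\Psi$ the image of the first map, and by a subscript $p$ the $p$-primary part.

\begin{lemma}\label{rank}
For every prime $p$ we have $|H^2(I/A,M_p)|\leq m_p^{\lambda^2}$ and $|\Psi_p|\leq m_p^{t+\lambda^2}$. Moreover $[\Psi:\Psi_0]\leq m^{\lambda^2}$.
\end{lemma}

\begin{proof}
The group $H^2(I/A,M_p)$ injects into $H^2(P,M_p)$, where $P$ is a Sylow $p$-subgroup of $I/A$. If $|P|=p^v$, then $P$ has a power-commutator presentation with $v(v+1)/2\leq\lambda^2$ relations. Hence $H^2(P,M_p)$ is a subquotient of $M_p^{\lambda^2}$.

A $1$-cocycle is determined by its values on a set of generators, so $|H^1(\widetilde I,M_p)|\leq m_p^t$. The other assertions now follow from \eqref{HS}.
\end{proof}

\begin{theorem}\label{rate}
Every $d$-split pair satisfies $\log g\leq d\log36+O(\ell)$. If $g\geq170$ and $m\neq6$, then $\log g\leq d\log16+O(\ell)$.
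\end{theorem}

\begin{proof}
We may assume $g\geq170$ and $m\geq2$. By \eqref{gA}, \eqref{APsi} and Lemmas \ref{branch} and \ref{rank},
\[
\log g\leq 4d\,\frac{\log m}{\varphi(m)}+O(\ell).
\]
For $m=6$ the main term is $d\log36$. For $m\neq6$ we have $m\leq2^{\varphi(m)}$: this is checked directly for $m<16$, and follows from $\varphi(m)\geq\sqrt m$ for $m\geq16$.
\end{proof}

\section{Curves of maximal genus}\label{s:exact}

\begin{theorem}\label{exact}
Let $d$ be larger than a suitable absolute constant, and let $(C,G)$ be $d$-split with $g\geq36^d$. Then the following holds.
\begin{enumerate}[leftmargin=*]
\item $G$ contains a subgroup $T\rtimes\ZZ/2$, where $T$ is abelian of exponent $6$, the involution acts on $T$ by inversion, and $g-1\leq d\,|T|$.
\item $|T|\leq6^{2d+2}$, so that $g\leq d\cdot6^{2d+2}+1$.
\item If $g=d\cdot6^{2d+2}+1$, then $C/T$ is hyperelliptic of genus $d+1$, and $C$ is its mod $6$ homology covering.
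\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{s:count}. Since $d$ is large, $m=6$ by Theorem \ref{rate}. Hence $\alpha$ takes values in $\{\pm1\}$, and $t\leq2d+5$.

Write $|\Psi|=2^{v_2}3^{v_3}$. By Lemma \ref{rank} both $v_2$ and $v_3$ are at most $2d+O(\ell)$. By \eqref{gA} and \eqref{APsi}, $\log|\Psi|\geq2d\log6-O(\ell)$. Therefore
\begin{equation}\label{v}
v_2\geq2d-O(\ell),\qquad v_3\geq2d-O(\ell).
\end{equation}

\medskip
{\bf Step 1: the double covering defined by $\alpha$.}
Let $r_1$ be the number of the indices $j$ with $\alpha(c_j)=-1$, and let $r_3$ be the number of those with $\alpha(c_j)=1$ and $3\mid o_j$. A cocycle with values in $M_3$ vanishes on all the remaining $c_j$. So \eqref{HS}, Lemma \ref{rank} and \eqref{v} give
\[
2\gamma+r_1+r_3\geq\dim H^1(\widetilde I,M_3)\geq v_3-\lambda^2\geq2d-O(\ell).
\]
On the other hand, by Lemma \ref{branch},
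\[
d+1\geq\tilde\delta\geq2\gamma-2+\frac{r_1}2+\frac{2r_3}3=\frac{2\gamma+r_1+r_3}2+\gamma+\frac{r_3}6-2 .
\]
It follows that $\gamma$ and $r_3$ are $O(\ell)$, hence $r_1\geq2d-O(\ell)$. For large $d$ we have therefore
\begin{equation}\label{r1}
r_1\geq\tfrac32d+4 .
\end{equation}
In particular $\alpha$ is nontrivial. Let $T\subset I$ be the subgroup of index $2$ on which $\alpha=1$, and let $Z:=C/T$. The double covering $Z\to Y$ has exactly $r_1$ branch points, so $2\genus(Z)-2=4\gamma-4+r_1>d$. By \eqref{CW},
\begin{equation}\label{lower}
h_T(\tau)>d\,\tau(1)\qquad\text{for all }\tau\in\Irr(T).
\end{equation}

\medskip
{\bf Step 2: most characters of $A$ are good.}
We call $\psi\in\widehat A$ {\bf good} if, for $x\in G$ and $\nu\in\{\pm1\}$,
\[
\psi^x=\psi^\nu\quad\Longrightarrow\quad x\in I\ \text{ and }\ \nu=\alpha(x).
\]
This property is invariant under conjugation by $I$. We claim that in each coset of $\Psi_0$ in $\widehat A$ the proportion of the characters which are not good is at most $1/(30d)$.

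Fix a pair $(x,\nu)$ such that either $x\notin I$, or $x\in I$ and $\nu\neq\alpha(x)$. There are at most $2n$ such pairs modulo $A$. Consider the subgroup $\Psi':=\{\psi\in\Psi\mid\psi^x=\psi^\nu\}$. We distinguish two cases.
\begin{enumerate}
\item[(i)] $\Psi'$ has no element of order $6$. Then it is a $2$-group or a $3$-group, and $[\Psi:\Psi']\geq2^d$ by \eqref{v}.
\item[(ii)] $\Psi'$ has an element $\psi_0$ of order $6$. Then $I':=\langle I,x\rangle$ acts on $\langle\psi_0\rangle$ through a character $\alpha'$ which extends $\alpha$ and has $\alpha'(x)=\nu$. Hence $x\notin I$ and $\Psi'=\Psi(I',\alpha')$. By Lemma \ref{maxorder} and \eqref{rare}, $[\Psi:\Psi']\geq\Lambda/3$.
\end{enumerate}
The solutions of $\psi^x=\psi^\nu$ in a given coset of $\Psi_0$, if there are any, form a coset of $\Psi_0\cap\Psi'$. By Lemma \ref{rank} the proportion in question is then at most
\[
2n\cdot6^{\lambda^2}\cdot\max\{2^{-d},\,3/\Lambda\}.
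\]
For large $d$ this is at most $1/(30d)$, by the definition of $\Lambda$. The claim is proved.

\medskip
{\bf Step 3: $T$ is abelian.}
We call $\tau\in\Irr(T)$ good if one constituent $\psi$ of $\tau|_A$, and hence each of them, is good. Let $\tau$ be good, and let $\rho$ be an irreducible constituent of $\Ind_T^I\tau$. We show that
\begin{equation}\label{rho}
k(\rho)\,h_I(\rho)\leq2d .
\end{equation}
Since $G_\psi\subset I$, the Clifford correspondence \cite[Theorem 6.11]{Is76} shows that induction is a bijection from the irreducible characters of $I$ lying over $\psi$ to those of $G$ lying over $\psi$. In particular $\chi:=\Ind_I^G\rho$ is irreducible, and $h_G(\chi)=h_I(\rho)$.

Let $\omega$ be a Galois automorphism fixing $\chi$. Then $\psi^\omega=\psi^{\pm1}$ equals $\psi^x$ for some $x\in G$, and $x\in I$ because $\psi$ is good. So $\rho^\omega$ lies over $\psi$ and induces $\chi$, whence $\rho^\omega=\rho$. Thus $k(\chi)=k(\rho)$, and \eqref{rho} follows from \eqref{split}.

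A good character $\tau$ is not real valued, since otherwise $\psi^{-1}=\psi^x$ with $x\in T$. If $\Ind_T^I\tau$ is irreducible, \eqref{rho} gives $h_T(\tau)\leq2d$. Otherwise $\Ind_T^I\tau$ is the sum of two extensions $\rho_1,\rho_2$ of $\tau$. These have $k(\rho_i)\geq2$, so $h_I(\rho_i)\leq d$. In both cases
\begin{equation}\label{upper}
h_T(\tau)\leq2d\qquad\text{for good }\tau.
\end{equation}
By \eqref{lower}, every good character of $T$ is linear.

Let now $\tau\in\Irr(T)$ be arbitrary, and let $\psi$ be a constituent of $\tau|_A$. By Step 2 there is $\psi_0\in\Psi_0$ such that $\psi\psi_0$ is good. By the definition of $\Psi_0$, the character $\psi_0$ extends to a cocycle $I\to M$. Since $T$ acts trivially on $M$, this cocycle restricts to a linear character $\theta$ of $T$. Then $\tau\theta$ is good, hence $\tau(1)=1$. So $T$ is abelian.

\medskip
{\bf Step 4: proof of (1).}
Restriction $\widehat T\to\widehat A$ is a surjective homomorphism. By Step 2 the good characters make up a proportion at least $1-1/(30d)$ of $\widehat T$. In particular they generate $\widehat T$.

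Let $\tau$ be good, $\psi:=\tau|_A$, and let $x\in I\setminus T$. Then $\psi^x\neq\psi$, so $\rho:=\Ind_T^I\tau$ is irreducible. By \eqref{lower} and \eqref{rho} we get $k(\rho)=1$. Hence the only Galois conjugates of $\tau$ are $\tau$ and $\tau^x$. As $\tau$ is not real valued, $\tau^x=\tau^{-1}$, and $\tau$ has order $3$, $4$ or $6$. The order $4$ is excluded, because $\psi^6=1$ and $\psi\neq\psi^{-1}$. We conclude that $T$, which contains $A$, has exponent $6$, and that $x$ acts on it by inversion.

By \eqref{total}, $\delta_T$ is the mean value of $h^0_T$ on $\widehat T$. Since $Z$ has positive genus, $h^0_T\leq2\delta_T$ by Lemma \ref{42}. Together with \eqref{upper} this gives
\[
\delta_T\leq2d+\frac{\delta_T}{15d},\qquad\text{hence}\qquad\delta_T\leq2d+\frac17 .
\]
But $6\delta_T$ is an integer, since the orders of all the stabilizers in $T$ divide $6$. So $\delta_T\leq2d$, that is, $g-1\leq d\,|T|$.

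Because $x$ inverts $T$, all the elements of $I\setminus T$ have the same square. If this square were nontrivial, the $r_1$ ramification points of $Z\to Y$ would be branch points of $C\to Z$. By \eqref{r1} we would get $\delta_T\geq r_1-4+r_1/2>2d$, a contradiction. Hence $I\setminus T$ consists of involutions, and (1) is proved.

\medskip
{\bf Step 5: proof of (2) and (3).}
The covering $C\to Y$ has $r_1$ branch points whose local monodromy is an involution outside $T$. Let $r_0$ be the number of the other branch points, and let $q_1,\dots,q_{r_0}\geq2$ be the orders of their local monodromies, which lie in $T$.

Take the standard $2\gamma+r_0+r_1$ generators of $I$. Using the product relation, discard one of the $r_1$ involutions, and call $x$ another one of them. There remain
\[
u:=2\gamma+r_0+r_1-2
\]
generators besides $x$. Multiply by $x$ those which are not in $T$. We obtain $u$ elements of $T$, and the subgroup which they generate is normalized by the involution $x$. It has therefore index $2$ in $I$, and equals $T$. So $|T|\leq6^u$. On the other hand
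\[
2d\geq\delta_T=4\gamma-4+r_1+2\sum_{j=1}^{r_0}\Big(1-\frac1{q_j}\Big)\geq u-2+2\gamma .
\]
Hence $u\leq2d+2$, which proves (2).

Assume that $g=d\cdot6^{2d+2}+1$. Then $|T|=6^{2d+2}$ and $u=2d+2$, so $\gamma=0$ and all the $q_j$ equal $2$. However $|T|=6^u$ forces each of our $u$ generators to have order $6$, and the $r_0$ local monodromies are among them. So $r_0=0$ and $r_1=2d+4$. Thus $Z$ is hyperelliptic of genus $d+1$, and $C\to Z$ is unramified with group $(\ZZ/6)^{2d+2}$. This proves (3).
\end{proof}

\subsection{The main example}\label{example}
Let $d\geq1$, and let $Z$ be the hyperelliptic curve
\[
y^2=x^{2d+4}-1,
\]
of genus $d+1$. Let $C$ be its mod $6$ homology covering, with group $T\cong(\ZZ/6)^{2d+2}$. The genus of $C$ is $d\cdot6^{2d+2}+1$.

All the automorphisms of $Z$ lift to $C$. Let $\iota$ be a lift of the hyperelliptic involution having a fixed point. It is an involution, and it acts on $T$ by inversion. Let $\sigma$ be a lift of $(x,y)\mapsto(-x,y)$, and let $G:=\langle T,\iota,\sigma\rangle$.

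For $\tau\in\widehat T$ let $e_\tau\in\CC[T]$ be the corresponding idempotent. By \eqref{CW}, $h_T(\tau)=2d$ for $\tau\neq1$. The following orthogonal idempotents of $\QQ[G]$ have sum $1$.
\begin{itemize}
\item For each pair $\{\tau,\tau^{-1}\}$ of characters of order $3$ or $6$, take $(e_\tau+e_{\tau^{-1}})(1\pm\iota)/2$. Since $\iota$ exchanges the two eigenspaces in $H^1(C,\CC)$, both factors have dimension $d$.
\item For $\tau$ of order $2$, take $e_\tau$. The factor has dimension $d$.
\item For $\tau=1$, take $e_1(1\pm\sigma)/2$. The curve $y^2=w^{d+2}-1$ has genus $\lfloor(d+1)/2\rfloor$, so the two factors have dimensions $\lfloor(d+1)/2\rfloor$ and $\lceil(d+1)/2\rceil$, both at most $d$.
\end{itemize}
Hence $(C,G)$ is $d$-split.

\subsection{Proof of Theorem \ref{main}}
Part (I) follows from Theorem \ref{rate}, and part (III) from Section \ref{example}. Part (II) follows from (III) and Theorem \ref{exact}. \qed

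\section{Intermediate coverings}\label{s:inter}

Let $H\subset G$ be a subgroup and let $X:=C/H$. By \cite{CR06}, $JX$ is isogenous to a product of powers of those $B_\chi$ for which $\chi$ occurs in $\Ind_H^G1$. These factors can all be small although $(C,G)$ is not $d$-split; this is the variant used in \cite{PR17}. We show that the genus of $X$ is again bounded, provided that the degree of $X\to C/G$ is at most a fixed multiple of it.

\begin{proposition}\label{inter}
Let $d,\beta\geq1$ be integers. Assume that $X=C/H$ has genus $g_X\geq2$, that $[G:H]\leq\beta(g_X-1)$, and that $\dim B_\chi\leq d$ for every irreducible constituent $\chi$ of $\Ind_H^G1$. Then $g_X$ is bounded in terms of $d$ and $\beta$.
\end{proposition}

\begin{proof}
Put $N:=[G:H]$ and $Y:=C/G$, and write $\Ind_H^G1=\sum a_\chi\chi$, where $a_\chi\leq\chi(1)$. By \eqref{dimB},
\[
N=\sum a_\chi\chi(1),\qquad 2g_X=\sum a_\chi h_G(\chi)\leq2dN .
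\]
The characters with $\chi(1)>2d\beta$ contribute at most $N/\beta\leq g_X-1$ to the second sum. Let $\sS$ be the set of the other characters with $a_\chi h_G(\chi)>0$. Each of them contributes at most $D:=4d^2\beta$. So $g_X\leq D\,|\sS|$, and it suffices to bound $|\sS|$.

For $\chi\in\sS$ we have $s(\chi)k(\chi)\leq2d$. Hence $G/\ker\chi$ has a faithful rational representation of dimension $s(\chi)k(\chi)\chi(1)\leq D$. By Minkowski's theorem on the finite subgroups of $\GL_D(\QQ)$, its order is at most a constant $R$ depending only on $D$.

Consider the curve $X_\chi:=C/(H\cdot\ker\chi)$, which lies between $X$ and $Y$ and has degree at most $R$ over $Y$. The character $\chi$ occurs in the corresponding permutation representation, which is therefore faithful on $G/\ker\chi$. So each branch point of $C/\ker\chi\to Y$ is a branch point of $X_\chi\to Y$, and it has at most $N-N/R$ preimages in $X$.

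The ramification divisor of $X\to Y$ has degree at most $2g_X-2+2N\leq(2d+2)N$. Hence the union $\mathcal B$ of the branch sets of the coverings $C/\ker\chi\to Y$, for $\chi\in\sS$, has at most $(2d+2)R$ points. Moreover $\genus(Y)=\dim B_1\leq d$.

Thus the elements of $\sS$ are distinct irreducible characters of the group $\pi_1(Y\setminus\mathcal B)$, which has at most $2d+(2d+2)R$ generators, and they factor through quotients of order at most $R$. The number of such characters is bounded in terms of $d$ and $R$.
\end{proof}

For $H=\{1\}$ the condition on the index holds with $\beta=84$, by Hurwitz's bound. So Proposition \ref{inter} gives a proof of Theorem \ref{main} (I) which is independent of the classification of finite simple groups. We do not know whether the condition on the index can be dropped in general.

\end{document}
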